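\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Fluctuations of $\beta$-Jacobi Product Processes via the Pieri Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ahn's theorem that the $\beta$-Jacobi product process has jointly Gaussian global fluctuations, with an explicit covariance, for every $\beta>0$. The original proof passes through Macdonald processes, Negu\c{t}'s operators and a Heckman--Opdam limit. Our proof uses none of these. Its main step is one partial fraction expansion, which turns the Pieri rule for Jack polynomials into a rule for multiplication by power sums. We also recover the existence of the process, its limit shape, and the limit theorems at the right edge.
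\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent truncations of Haar distributed orthogonal, unitary or symplectic matrices ($\beta=1,2,4$), and put $\theta=\beta/2$. The $N$ squared singular values of $X_T\cdots X_1$ evolve as a Markov chain in
\[ \cU^N=\{1\ge y_1\ge\cdots\ge y_N\ge0\}. \]
For a single factor, $\max(N-M,0)$ of them equal $1$, and the other $\min(M,N)$ have density proportional to
\begin{equation}\label{eq:jacobi}
\Delta(\bx)^{2\theta}\prod_i x_i^{\theta\alpha-1}(1-x_i)^{\theta(|M-N|+1)-1},\qquad \Delta(\bx):=\prod_{i<j}(x_i-x_j),
\end{equation}
where $\alpha$ and $M$ record the dimensions of the truncation. This law, the \emph{$\beta$-Jacobi ensemble} $\P^{\alpha,M}$, makes sense for all real $\beta,\alpha>0$ and all positive integers $M,N$.

Gorin--Marcus \cite{GM} extended matrix multiplication to general $\beta$ by requiring the normalized Jack polynomials $\wh J_\lambda=J_\lambda(\,\cdot\,;\theta)/J_\lambda(1^N;\theta)$ to be multiplicative in expectation. Here $\lambda$ ranges over the set $\Y_N$ of partitions with at most $N$ parts. Ahn \cite{A1} showed that for a Jacobi factor this prescription yields a probability measure.

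\begin{theorem}\label{thm:existence}
Let $\beta>0$, fix $\by\in\cU^N$, and let $\bx\sim\P^{\alpha,M}$. There is a random element $\by\boxtimes_\beta\bx$ of $\cU^N$, unique in law, such that
\[ \E\,\wh J_\lambda(\by\boxtimes_\beta\bx)=\wh J_\lambda(\by)\,\E\,\wh J_\lambda(\bx),\qquad\lambda\in\Y_N. \]
\end{theorem}

The \emph{$\beta$-Jacobi product process} with parameters $(\alpha_T,M_T)_{T\ge1}$ is the Markov chain with $\by^{(0)}=1^N$ and $\by^{(T)}=\by^{(T-1)}\boxtimes_\beta\bx^{(T)}$, where $\bx^{(T)}\sim\P^{\alpha_T,M_T}$. The parameters may depend on $N$. We study this chain through the power sums $p_k(\by)=\sum_iy_i^k$.

All the theorems in this introduction are due to Ahn \cite{A1}, and our contribution is to simplify their proofs. The main one is Theorem \ref{thm:clt}.

\subsection{Global Fluctuations}

In the first regime the number of factors is fixed and $N\to\infty$. For $\beta=2$, Gaussian fluctuations of products follow from the second order freeness of Collins--Mingo--\'Sniady--Speicher \cite{CMSS}, and Gorin--Sun \cite{GS} made the covariance explicit. For general $\beta$, Dumitriu--Paquette \cite{DP} treated one Jacobi ensemble and Borodin--Gorin \cite{BG} treated its corners process. The dynamical loop equations of Gorin--Huang \cite{GH} give a general approach to related Markov chains, under hypotheses to be checked in each model. For products at general $\beta$, the only proof we know of is that of \cite{A1}.

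Assume that for each $T\ge1$
\begin{equation}\label{eq:global}
\lim_{N\to\infty}(\alpha_T/N,M_T/N)=(\wh\alpha_T,\wh M_T)\in[0,\infty)^2,
\end{equation}
and set
\[ \Phi_T(v)=\frac{v}{v+1}\prod_{\tau=1}^T\frac{v-\wh\alpha_\tau}{v-\wh\alpha_\tau-\wh M_\tau}. \]
In the next two theorems, each contour winds once positively around $-1$ and encloses no other pole of the corresponding $\Phi_T$.

\begin{theorem}[Limit Shape]\label{thm:lln}
Under \eqref{eq:global}, the empirical measure of $\by^{(T)}$ converges weakly in probability to a probability measure whose $k$th moment, $k\ge1$, is
\[ -\frac1k\cdot\frac1{2\pi\bi}\oint\Phi_T(v)^k\,dv. \]
\end{theorem}

\begin{theorem}[Global Fluctuations]\label{thm:clt}
Let $\beta>0$ and assume \eqref{eq:global}. For positive integers $k_1,\ldots,k_m$ and $T_1\ge\cdots\ge T_m$, the vector
\[ \bigl(p_{k_i}(\by^{(T_i)})-\E\,p_{k_i}(\by^{(T_i)})\bigr)_{i=1}^m \]
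converges in distribution, with all moments, to a centered Gaussian vector with covariances
\begin{equation}\label{eq:cov}
\sigma_{ij}=\frac{\theta^{-1}}{(2\pi\bi)^2}\oint\!\!\oint\frac{\Phi_{T_i}(v)^{k_i}\,\Phi_{T_j}(w)^{k_j}}{(w-v)^2}\,dv\,dw,\qquad i\le j,
\end{equation}
where the $w$-contour encloses the $v$-contour.
\end{theorem}

In \cite[Theorems 1.3 and 1.8]{A1} the statistics are printed as $N^{-1}p_k$. The statements proved there (Theorems 5.2, 5.3 and 6.3) concern $p_k$, and we use that normalization.

\subsection{Local Fluctuations for Growing Products}

In the second regime the number of factors is proportional to $N$. Akemann--Burda--Kieburg \cite{ABK} and Liu--Wang--Wang \cite{LWW} found the limit of the right edge at one time for complex Ginibre products, and Ahn extended this to several times and to Jacobi factors. Assume that for each $t>0$ the limit
\begin{equation}\label{eq:gamma}
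\gamma(t)=\lim_{N\to\infty}\sum_{\tau=1}^{\lfloor Nt\rfloor}\delta_\tau,\qquad
\delta_\tau:=\frac1{N+\alpha_\tau-1}-\frac1{N+\alpha_\tau+M_\tau-1},
\end{equation}
exists in $(0,\infty)$. We do not need the additional lower bounds on $\alpha_\tau$ and $M_\tau/N$ imposed in \cite{A1}. Put
\[ \xi_j^{(t)}=\log\Biggl(\frac{y_j^{(\lfloor Nt\rfloor)}}{N}\prod_{\tau=1}^{\lfloor Nt\rfloor}\frac{N+\alpha_\tau+M_\tau-1}{N+\alpha_\tau-1}\Biggr),\qquad S_c(t)=\sum_je^{c\,\xi_j^{(t)}}. \]

The following notation is used throughout. Given positive integers $k_1,\ldots,k_m$ with sum $n$, cut $\{1,\ldots,n\}$ into consecutive blocks $B_1,\ldots,B_m$ of these sizes. Let $[s]$ be the index of the block containing $s$, and write $s\sim s+1$ if $[s]=[s+1]$. Let
\begin{equation}\label{eq:zeta}
\zeta(u)=\frac{u(u-1+\theta)}{(u-1)(u+\theta)}=1+\frac{\theta}{(u-1)(u+\theta)}.
\end{equation}

\begin{theorem}[$\beta>0$, Edge Fluctuations]\label{thm:edge}
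Assume \eqref{eq:gamma}. For positive integers $k_1,\ldots,k_m$ and $t_1\ge\cdots\ge t_m>0$,
\[ \lim_{N\to\infty}\E\prod_{i=1}^mS_{k_i}(t_i)=\frac{\theta^{-m}}{(2\pi\bi)^n}\oint\!\cdots\!\oint\prod_{r<s}\zeta(u_r-u_s)\prod_{s\sim s+1}\frac1{u_s-u_{s+1}-1+\theta}\prod_{s=1}^n\frac{e^{-\gamma(t_{[s]})u_s/\theta}}{u_s/\theta}\,du_s. \]
The contours are positively oriented around $0$, and the $u_s$-contour encloses the $\max(1,\theta)$-neighborhood of the $u_r$-contour for $r<s$.
\end{theorem}

\begin{theorem}[$\beta=2$, Edge Fluctuations]\label{thm:edge2}
There is a process $(\fx^{(t)})_{t>0}$ of infinite nonincreasing real sequences, unique in finite dimensional distributions, such that for $t_1\ge\cdots\ge t_m>0$ and $c_1,\ldots,c_m>0$,
\begin{equation}\label{eq:laplace}
\E\prod_{i=1}^m\sum_{j\ge1}e^{c_i\fx_j^{(t_i)}}=\oint\!\cdots\!\oint\det\Bigl[\frac1{u_i-u_j-c_j}\Bigr]_{i,j=1}^m\prod_{i=1}^m\frac{\Gamma(-u_i-c_i)}{\Gamma(-u_i)}e^{-t_ic_i\left(u_i+\frac{c_i+1}2\right)}\frac{du_i}{2\pi\bi}.
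\end{equation}
Here the $u_i$-contour $\fU_i$ is the positively oriented boundary of a horizontal half-strip around $-c_i+\Z_{\ge0}$, and it is enclosed by $\fU_j-c_i$ and $\fU_j+c_j$ for $i<j$. The following limits hold in finite dimensional distributions.
\begin{enumerate}
\item If $\beta=2$ and \eqref{eq:gamma} holds, then $\xi^{(t)}\to\fx^{(\gamma(t))}$.
\item If instead $\by^{(T)}$ consists of the squared singular values of $X_T\cdots X_1$ for independent $N\times N$ complex Ginibre matrices $X_\tau$, then $\log\bigl(N^{-\lfloor Nt\rfloor-1}\by^{(\lfloor Nt\rfloor)}\bigr)\to\fx^{(t)}$.
\end{enumerate}
\end{theorem}

\subsection{Method}

As in \cite{A1}, the asymptotics for general $\beta$ come from an exact contour integral for joint moments (Theorem \ref{thm:obs}), and most of the work lies in proving that formula. Ahn realizes the product process as a Heckman--Opdam limit of Macdonald processes \cite{BC,BG}. He then imports moment formulas \cite{GZ,A2} based on Negu\c{t}'s shuffle algebra operators, removes the poles at zero by a cancellation among residues, and lets $q\to1$.

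We work directly with the product process. Its transition operators are diagonal in the Jack basis, with eigenvalues that factor over the boxes of $\lambda$. So it suffices to expand $p_k\wh J_\mu$ one box at a time. The Pieri rule already expands $e_r\wh J_\mu$, where $e_r$ is elementary. We insert a parameter $u$ into that expansion and observe that the residues in $u$ are sums of the same kind, with $r-1$ in place of $r$. The resulting recursion has the form of Newton's identities, and so it identifies multiplication by $p_k$ (Proposition \ref{prop:power}). Each contour variable then stands for one added box.

Several ingredients have earlier sources. Proposition \ref{prop:power} is the Jack counterpart of Negu\c{t}'s formula for Macdonald polynomials \cite[Section 3]{Ne}, so only its proof is offered as new. Related identities express Macdonald operators through a quantum Lax matrix \cite{NS,Ch}, and Newton's identities are a standard link between Pieri and Murnaghan--Nakayama rules, see e.g.\ \cite{La}. Writing Pieri coefficients as residues goes back to Kerov \cite{Ke}. The rank one steps of Section \ref{sec:process} come from Anderson \cite{An} and Forrester--Rains \cite{FR}. Their action on Jack polynomials is known \cite{OO,KMS,Wa}, and Ahn--Strahov \cite{AS} identified them as transitions of product processes. In Section \ref{sec:global} we keep the rescaling and graph expansion of \cite{BG,GZ,A1}. For $\beta=2$ we use determinants with real exponents, in the spirit of \cite{GS,A3}.

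Section \ref{sec:prelim} states the classical facts that we quote. Section \ref{sec:process} constructs the process and Section \ref{sec:obs} computes its moments. The proof of Theorem \ref{thm:clt} is completed in Section \ref{sec:global}, and Section \ref{sec:local} treats the edge.

\section{Preliminaries on Special Functions}\label{sec:prelim}

\subsection{Jack Polynomials}
The monic Jack polynomials $J_\lambda$, $\lambda\in\Y_N$, form a basis of the symmetric polynomials in $N$ variables. They satisfy $J_\lambda(\by,0)=J_\lambda(\by)$, $J_{\lambda+(1^N)}=e_NJ_\lambda$ and $J_{(1^r)}=e_r$; see \cite[Chapter VI]{Mac}.

The \emph{content} of the box $\square$ in row $i$ and column $j$ is $z(\square)=j-1-\theta(i-1)$. Put
\[ \ell_i=\ell_i(\lambda)=\lambda_i-\theta(i-1),\qquad\rho(u)=\frac{u+\theta}{u}. \]
Thus $\ell_i$ is the content of the next box in row $i$, and $\ell_i-\ell_{i+1}\ge\theta$. For $I\subset\{1,\ldots,N\}$ let $\1_I$ be its indicator vector, and abbreviate $\{j\}$ to $j$. We set $\wh J_\nu=0$ when $\nu$ is not a partition. The \emph{Pieri rule} \cite[Chapter VI, Sections 6 and 10]{Mac} reads
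\begin{equation}\label{eq:pieri}
e_r\wh J_\lambda=\sum_{|I|=r}\psi_I(\lambda)\wh J_{\lambda+\1_I},\qquad\psi_I(\lambda):=\prod_{i\in I,\ h\notin I}\rho(\ell_i-\ell_h).
\end{equation}
Since $\rho(-\theta)=0$, the coefficient $\psi_I(\lambda)$ vanishes unless $\lambda+\1_I$ is a partition.

\subsection{Two Integrals}
Let $t_0>\cdots>t_n$, and let $(w_0,\ldots,w_n)$ be Dirichlet distributed with parameters $b_0,\ldots,b_n>0$. By the \emph{Dixon--Anderson formula} (\cite{An}, \cite[Section 4.2]{Fo}), the zeros of $\sum_jw_j/(u-t_j)$ have density
\begin{equation}\label{eq:DA}
\frac{\Gamma(\sum_jb_j)}{\prod_j\Gamma(b_j)}\prod_{i<j}(t_i-t_j)^{1-b_i-b_j}\;\Delta(\bx)\prod_{i,j}|x_i-t_j|^{b_j-1}
\end{equation}
on $t_0>x_1>t_1>\cdots>x_n>t_n$. When $n=N$ and every $b_j$ equals $\theta$, the integral formula of Okounkov--Olshanski \cite[Section 6]{OO} says that
\begin{equation}\label{eq:OO}
\E\,J_\lambda(\bx)=J_\lambda(t_0,\ldots,t_N)\prod_{\square\in\lambda}\frac{z(\square)+\theta N}{z(\square)+\theta(N+1)},\qquad\lambda\in\Y_N.
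\end{equation}

\section{$\beta$-Jacobi Product Process}\label{sec:process}

In this section we prove Theorem \ref{thm:existence}, together with the formula
\begin{equation}\label{eq:eigen}
\E\,\wh J_\lambda(\by\boxtimes_\beta\bx)=\wh J_\lambda(\by)\prod_{\square\in\lambda}f_{\alpha,M}(z(\square)),\qquad f_{\alpha,M}(z):=\frac{z+\theta(N+\alpha-1)}{z+\theta(N+\alpha+M-1)}.
\end{equation}

Let $a>0$ and $\by\in\cU^N$, and let $(w_0,\ldots,w_N)$ be Dirichlet with parameters $(\theta a,\theta,\ldots,\theta)$. An \emph{$a$-step} replaces $\by$ by the ordered zeros of the monic polynomial
\[ \Bigl(\frac{w_0}u+\sum_{i=1}^N\frac{w_i}{u-y_i}\Bigr)\,u\prod_{i=1}^N(u-y_i). \]
These zeros interlace $(\by,0)$, so they form a point of $\cU^N$.

\begin{lemma}\label{lem:step}
If $\bx$ is obtained from $\by$ by an $a$-step, then $\E\,J_\lambda(\bx)=J_\lambda(\by)\prod_{\square\in\lambda}f_{a,1}(z(\square))$.
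\end{lemma}

\begin{proof}
Since $J_\lambda(\bx)$ is a polynomial in $w$ and $\by$, both sides are polynomial in $\by$ and rational in $a$. We may therefore assume that $y_1>\cdots>y_N>0$ and that $\theta a=\theta+d$ with $d\in\Z_{\ge0}$. The case $d=0$ is \eqref{eq:OO} with last node $0$. In general, by \eqref{eq:DA}, the density of $\bx$ is proportional to $(x_1\cdots x_N)^d$ times its density for $a=1$. Hence
\[ \E\,J_\lambda(\bx)=\frac{\E_{a=1}J_{\lambda+(d^N)}(\bx)}{\E_{a=1}J_{(d^N)}(\bx)}=J_\lambda(\by)\prod_{\square\in\lambda}f_{1,1}(z(\square)+d), \]
and $f_{1,1}(z+d)=f_{a,1}(z)$.
\end{proof}

\begin{lemma}\label{lem:anderson}
An $\alpha$-step carries $\P^{\alpha+1,M-1}$ to $\P^{\alpha,M}$, where $\P^{\alpha+1,0}$ is the point mass at $1^N$.
\end{lemma}

\begin{proof}
Let $\by$ and $\bx$ list the coordinates different from $1$ before and after the step. If $M\le N$, the old coordinates equal to $1$ merge into one node with Dirichlet parameter $\theta(N-M+1)$. Multiplying \eqref{eq:jacobi} by \eqref{eq:DA}, we find that the interlacing pair $(\bx,\by)$ has density proportional to
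\[ \Delta(\bx)\Delta(\by)\prod_ix_i^{\theta\alpha-1}\prod_{i,j}|x_i-y_j|^{\theta-1}\times
\begin{cases}\prod_i(1-x_i)^{\theta(N-M+1)-1},&M\le N,\\[2pt] \prod_j(1-y_j)^{\theta(M-N)-1},&M>N.\end{cases} \]
Integrate out $\by$ using \eqref{eq:DA}, with nodes $\bx$ in the first case and $(1,\bx)$ in the second. Up to constants, the integrals are $\Delta(\bx)^{2\theta-1}$ and $\Delta(\bx)^{2\theta-1}\prod_i(1-x_i)^{\theta(M-N+1)-1}$. Both cases give \eqref{eq:jacobi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Define $\by\boxtimes_\beta\bx$ by applying independent $a$-steps to $\by$ with $a=\alpha+M-1,\ldots,\alpha+1,\alpha$, in this order. The factors in Lemma \ref{lem:step} telescope to \eqref{eq:eigen}. For $\by=1^N$ the outcome has law $\P^{\alpha,M}$ by Lemma \ref{lem:anderson}, so the product in \eqref{eq:eigen} equals $\E\,\wh J_\lambda(\bx)$. Uniqueness holds because symmetric polynomials are dense in $C(\cU^N)$.
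\end{proof}

\section{Observables}\label{sec:obs}

Put $F_T=\prod_{\tau=1}^Tf_{\alpha_\tau,M_\tau}$. The goal of this section is the following formula, which is \cite[Theorem 4.2]{A1} after the substitution $u\mapsto-u-\theta N$.

\begin{theorem}\label{thm:obs}
For positive integers $k_1,\ldots,k_m$ and $T_1\ge\cdots\ge T_m$,
\[ \E\prod_{i=1}^mp_{k_i}(\by^{(T_i)})=\frac{\theta^{-m}}{(2\pi\bi)^n}\oint\!\cdots\!\oint\prod_{r<s}\zeta(u_s-u_r)\prod_{s\sim s+1}\frac1{u_{s+1}-u_s-1+\theta}\prod_{s=1}^n\frac{u_s+\theta N}{u_s}F_{T_{[s]}}(u_s)\,du_s. \]
The contours are any positively oriented circles $|u_s|=R_s>0$ with $R_{s+1}>R_s+\max(1,\theta)$ and $R_n<\theta N$. Such circles exist for large $N$.
\end{theorem}

\subsection{Multiplication by Power Sums}

A \emph{path} of length $k$ from $\mu$ is a sequence $\pi=(\mu=\lambda^0,\ldots,\lambda^k)$ in $\Y_N$ with $\lambda^s=\lambda^{s-1}+\1_{j_s}$. Let $z_s$ be the content of the $s$th added box, and let $\psi(\pi)=\prod_s\psi_{j_s}(\lambda^{s-1})$.

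If $\lambda$ and $\lambda^+=\lambda+\1_j$ are partitions, then $\ell_j(\lambda)+1-\theta$ is smaller than $\ell_i(\lambda^+)$ for $i\le j$ and larger for $i>j$. Thus
\begin{equation}\label{eq:nopole}
\ell_j(\lambda)+1-\theta=\ell_j(\lambda^+)-\theta\notin\{\ell_1(\lambda^+),\ldots,\ell_N(\lambda^+)\}.
\end{equation}
In particular, the denominators below do not vanish.

\begin{proposition}\label{prop:power}
For $\mu\in\Y_N$ and $k\ge1$,
\begin{equation}\label{eq:power}
p_k\wh J_\mu=\sum_\pi\psi(\pi)\prod_{s=1}^{k-1}\frac{\theta}{z_{s+1}-z_s-1+\theta}\;\wh J_{\lambda^k},
\end{equation}
where $\pi$ runs over the paths of length $k$ from $\mu$.
\end{proposition}

\begin{proof}
For $\lambda\in\Y_N$ and $r\ge0$, consider the rational function of $u$
\[ E_r(\lambda;u)=\sum_{|I|=r}\psi_I(\lambda)\prod_{i\in I}\rho(u-\ell_i)\,\wh J_{\lambda+\1_I}. \]
It has at most simple poles at $\ell_1,\ldots,\ell_N$. By \eqref{eq:pieri}, it equals $(1+r\theta/u)\,e_r\wh J_\lambda+O(u^{-2})$ at infinity. For $r\ge1$, its residue at $\ell_j$ is
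\[ \theta\,\psi_j(\lambda)\sum_{|I|=r,\ I\ni j}\ \prod_{i\in I\setminus j,\ h\notin I}\rho(\ell_i-\ell_h)\,\wh J_{\lambda+\1_I}. \]
This vanishes unless $\lambda+\1_j$ is a partition. In that case the sum equals $E_{r-1}(\lambda+\1_j;\ell_j+1-\theta)$, which is defined by \eqref{eq:nopole}. Indeed, in the latter expression a set containing $j$ carries the factor $\rho(-\theta)=0$. For any other set, the factors involving $\ell_j$ cancel in pairs:
\[ \rho(\ell_i-\ell_j-1)\,\rho(\ell_j+1-\theta-\ell_i)=1. \]
The partial fraction expansion of $E_r$, and its coefficient of $1/u$ at infinity, therefore give
\begin{align}
E_r(\lambda;u)&=e_r\wh J_\lambda-\sum_j\psi_j(\lambda)\frac{\theta}{\ell_j-u}\,E_{r-1}(\lambda+\1_j;\ell_j+1-\theta),\label{eq:pf1}\\
r\,e_r\wh J_\lambda&=\sum_j\psi_j(\lambda)\,E_{r-1}(\lambda+\1_j;\ell_j+1-\theta),\label{eq:pf2}
\end{align}
where both sums run over those $j$ with $\lambda+\1_j\in\Y_N$.

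Start from \eqref{eq:pf2} with $\lambda=\mu$, and substitute \eqref{eq:pf1} repeatedly until $E_0(\lambda;u)=\wh J_\lambda$ is reached. Each substitution extends a path by one box and contributes a factor $-\theta/(z_{s+1}-z_s-1+\theta)$ besides the Pieri coefficient. Writing $P_k$ for the right side of \eqref{eq:power}, we obtain
\[ r\,e_r\wh J_\mu=\sum_{k=1}^r(-1)^{k-1}e_{r-k}P_k,\qquad r\ge1. \]
These equations determine $P_1,P_2,\ldots$ recursively. By Newton's identities, $P_k=p_k\wh J_\mu$ solves them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obs}}

Expand $p_{k_1}(\by^{(T_1)})$ by \eqref{eq:power} with $\mu=\emptyset$, and use \eqref{eq:eigen} to condition on the chain up to time $T_2$. Then multiply by $p_{k_2}(\by^{(T_2)})$, expand again, and continue down to time $0$, where every $\wh J_\lambda$ equals $1$. A box of content $z$ added at time $T_i$ is present during the transitions $T_i,\ldots,1$, so it collects the factor $F_{T_i}(z)$. Hence
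\begin{equation}\label{eq:paths}
\E\prod_{i=1}^mp_{k_i}(\by^{(T_i)})=\sum_\pi\psi(\pi)\prod_{s\sim s+1}\frac{\theta}{z_{s+1}-z_s-1+\theta}\prod_{s=1}^nF_{T_{[s]}}(z_s),
\end{equation}
summed over the paths of length $n$ from $\emptyset$.

We check that \eqref{eq:paths} is the residue expansion of the integral. Let $\Pi_\lambda(u)=\prod_{i=1}^N\rho(u-\ell_i)$. Its poles are simple and lie among the $\ell_j$, with residues $\theta\psi_j(\lambda)$. Since $\Pi_\emptyset(u)=(u+\theta N)/u$ and $\zeta(u)=\rho(u-1)/\rho(u)$, we have
\[ \Pi_\lambda(u)=\frac{u+\theta N}{u}\prod_{\square\in\lambda}\zeta(u-z(\square)). \]
Integrate $u_1,u_2,\ldots$ in turn. Suppose that $u_1,\ldots,u_{s-1}$ have been set equal to the contents $z_1,\ldots,z_{s-1}$ of a path from $\emptyset$ to $\lambda$. The function $F_{T_{[s]}}(u_s)$ and the factors involving later variables are holomorphic in $|u_s|\le R_s$. The remaining dependence on $u_s$ is $\Pi_\lambda(u_s)$, divided by $u_s-z_{s-1}-1+\theta$ if $s-1\sim s$. This division creates no pole, because $\Pi_\lambda(z_{s-1}+1-\theta)=0$ by \eqref{eq:nopole}.

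The poles are therefore the contents of the boxes that can be added to $\lambda$. Their moduli are at most $(s-1)\max(1,\theta)<R_s$, so all are enclosed. Thus each integration extends the path by one box, with weight $\theta\psi_j(\lambda)$. Together with the prefactor this gives the power $\theta^{n-m}$, as in \eqref{eq:paths}. \qed

\section{Global Asymptotics}\label{sec:global}

We now prove Theorems \ref{thm:lln} and \ref{thm:clt}. The next lemma is a case of \cite[Corollary A.2]{GZ}. We prove it by the Wiener--Hopf argument familiar from Spitzer's identity, see \cite{Ba}.

\begin{lemma}\label{lem:reduce}
Let $f,g$ be holomorphic in an annulus centered at $-1$, and let $v_1,\ldots,v_k$ run over circles in this annulus, centered at $-1$ and of increasing radii. Then
\[ \frac1{(2\pi\bi)^k}\oint\!\cdots\!\oint\frac{g(v_1)+\cdots+g(v_k)}{(v_2-v_1)\cdots(v_k-v_{k-1})}\prod_{s=1}^kf(v_s)\,dv_s=\frac1{2\pi\bi}\oint g(v)f(v)^k\,dv. \]
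\end{lemma}

\begin{proof}
Split a Laurent series in $v+1$ as $h=h_-+h_+$, where $h_-$ contains the negative powers. Put $A_0=C_0=1$, $A_{a+1}=(fA_a)_-$ and $C_{a+1}=(fC_a)_+$. In the term with $g(v_s)$, integrate the other variables starting from both ends. By Cauchy's formula the result is $\frac1{2\pi\bi}\oint gfA_{s-1}C_{k-s}\,dv$.

The formal series $A=\sum_at^aA_a$ and $C=\sum_at^aC_a$ satisfy
\[ (1-tf)AC=\bigl(1-t(fA)_+\bigr)C=A\bigl(1-t(fC)_-\bigr). \]
The middle expression has no negative powers of $v+1$, while the last is $1$ plus negative powers. So all three equal $1$, and $\sum_sA_{s-1}C_{k-s}=f^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lln} and \ref{thm:clt}]
Let $Z_i=p_{k_i}(\by^{(T_i)})$. Fix circles $|v_s+1|=r_s$ with $0<r_1<\cdots<r_n<1$, and substitute $u_s=-\theta N(v_s+1)$ in Theorem \ref{thm:obs}. For large $N$ these contours are admissible, also for any subfamily of the blocks.

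Collect the factors which involve only the variables of the block $B_i$, together with one factor $\theta^{-1}$, and call the resulting complex measure $N\,d\omega_i$. Write the product of the factors $\zeta$ joining $B_i$ to $B_j$, $i<j$, as $1+N^{-2}D_{ij}$. By \eqref{eq:global} and \eqref{eq:zeta}, uniformly on the circles,
\[ d\omega_i\to-\prod_{s,s+1\in B_i}\frac1{v_{s+1}-v_s}\prod_{s\in B_i}\Phi_{T_i}(v_s)\frac{dv_s}{2\pi\bi},\qquad D_{ij}\to\frac1\theta\sum_{r\in B_i,\ s\in B_j}\frac1{(v_s-v_r)^2}. \]
Applying Lemma \ref{lem:reduce} with $g=1/k_i$ for the first limit below, and once in each block for the second, we get
\begin{equation}\label{eq:limits}
\int d\omega_i\to-\frac1{k_i}\cdot\frac1{2\pi\bi}\oint\Phi_{T_i}(v)^{k_i}\,dv,\qquad\iint D_{ij}\,d\omega_i\,d\omega_j\to\sigma_{ij}.
\end{equation}

For $V\subset\{1,\ldots,m\}$, Theorem \ref{thm:obs} gives
\[ \E\Bigl[\prod_{i\in V}Z_i\Bigr]\prod_{i\notin V}\E Z_i=N^m\int\prod_{i<j,\ i,j\in V}(1+N^{-2}D_{ij})\,d\omega_1\cdots d\omega_m. \]
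Expand the product as a sum over sets $G$ of pairs $i<j$, multiply by $(-1)^{m-|V|}$, and sum over $V$. By inclusion--exclusion, only those $G$ whose pairs cover $\{1,\ldots,m\}$ survive:
\[ \E\prod_{i=1}^m(Z_i-\E Z_i)=\sum_{G\text{ covering}}N^{m-2|G|}\int\prod_{(i,j)\in G}D_{ij}\,d\omega_1\cdots d\omega_m. \]
The integrals are bounded in $N$. A covering has $2|G|\ge m$, with equality exactly for perfect matchings, and for these the integral factorizes. By \eqref{eq:limits},
\[ \lim_{N\to\infty}\E\prod_{i=1}^m(Z_i-\E Z_i)=\sum_{G\text{ perfect matching}}\ \prod_{(i,j)\in G}\sigma_{ij}. \]
This is Wick's formula. The pairs $(k_i,T_i)$ may repeat, so all mixed moments converge to those of the stated Gaussian vector. This proves Theorem \ref{thm:clt}.

Finally, $N^{-1}Z_i$ has mean $\int d\omega_i$ and variance $O(N^{-2})$. Since the empirical measures are supported in $[0,1]$, Theorem \ref{thm:lln} follows from \eqref{eq:limits}.
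\end{proof}

\section{Local Fluctuations at the Edge}\label{sec:local}

In this section $T_i=\lfloor Nt_i\rfloor$ and $\gamma_i=\gamma(t_i)$. Note that $S_c(t_i)=p_c(\by^{(T_i)})/(NF_{T_i}(0))^c$.

\subsection{Proof of Theorem \ref{thm:edge}}
Fix the radii in Theorem \ref{thm:obs}, and divide the $s$th factor of the last product by $NF_{T_{[s]}}(0)$. On the circles, $(u+\theta N)/(Nu)\to\theta/u$ uniformly. Since $0<\delta_\tau<1/(N-1)$, we also have the uniform limit
\[ \frac{F_{T_i}(u)}{F_{T_i}(0)}=\prod_{\tau=1}^{T_i}\Bigl(1+\delta_\tau\frac u\theta\bigl(1+O(N^{-1})\bigr)\Bigr)\to e^{\gamma_iu/\theta}. \]
Pass to the limit and replace each $u_s$ by $-u_s$. \qed

\subsection{Proof of Theorem \ref{thm:edge2}}
Let $\theta=1$ and assume \eqref{eq:gamma}. We first extend \eqref{eq:paths} to real exponents and take its limit term by term. We then deduce convergence of the particles.

\medskip\noindent\textbf{Step 1. Real exponents.}
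Let $\ell^0_j=1-j$. For $\ell\in\R^N$ with $\ell_j\ge\ell_j^0$, put $\chi_\ell(\by)=\det[y_i^{\ell_j+N-1}]/\Delta(\by)$. This function extends continuously to the points of $\cU^N$ with at most one zero coordinate, and
\[ \chi_{\ell^0}=1,\qquad\chi_\ell(1^N)=\frac{\Delta(\ell)}{\Delta(\ell^0)},\qquad p_c\,\chi_\ell=\sum_j\chi_{\ell+c\1_j}. \]
By \eqref{eq:DA}, an $a$-step from $y_1>\cdots>y_N>0$ has density $\frac{\Gamma(N+a)}{\Gamma(a)}\frac{\Delta(\bx)}{\Delta(\by)}\prod_ix_i^{a-1}y_i^{-a}$ on the interlacing set. Integrating the determinant row by row gives
\[ \E\,\chi_\ell(\bx)=\chi_\ell(\by)\prod_{j=1}^N\frac{\ell_j^0+N+a-1}{\ell_j+N+a-1}. \]
By interlacing and bounded convergence, this persists when the positive numbers $y_i$ have ties. The coordinates of the chain are almost surely positive, so the argument for \eqref{eq:paths} yields
\begin{equation}\label{eq:real}
\E\prod_{i=1}^mS_{c_i}(t_i)=\sum_{j_1,\ldots,j_m=1}^NN^{-\sum_ic_i}\,\frac{\Delta(\ell^m)}{\Delta(\ell^0)}\prod_{i=1}^me^{H_i(z_i+c_i)-H_i(z_i)}.
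\end{equation}
Here $\ell^i=\ell^{i-1}+c_i\1_{j_i}$, $z_i=\ell^{i-1}_{j_i}$, and
\[ H_i(z)=\sum_b\bigl(z\log(1+1/b)-\log(1+z/b)\bigr), \]
where $b$ runs with multiplicity over the numbers $N+\alpha_\tau-1+r$ with $\tau\le T_i$ and $0\le r<M_\tau$.

\medskip\noindent\textbf{Step 2. The limit of \eqref{eq:real}.}
We have $H_i(0)=H_i(1)=0$ and $H_i''(z)=\sum_b(z+b)^{-2}$. Since $\sum_b\frac1{b(b+1)}=\sum_{\tau\le T_i}\delta_\tau$, it follows that $H_i(z)\to\gamma_iz(z-1)/2$ locally uniformly, with two derivatives. Moreover $H_i''$ is decreasing, so $H_i''\ge\gamma_i/2$ on $[1-N,\sum_hc_h]$ for large $N$. As $z_i=-j_i+O(1)$, the $i$th exponential in \eqref{eq:real} is $O(e^{-\gamma_ic_ij_i/2})$.

Let $d=\ell^m-\ell^0$, a vector with at most $m$ nonzero entries. Then
\[ \frac{\Delta(\ell^m)}{\Delta(\ell^0)}=\prod_{i<j}\Bigl(1+\frac{d_i-d_j}{j-i}\Bigr). \]
For $c>0$ we have $\prod_{k\le N}(1+c/k)\sim N^c/\Gamma(1+c)$, and $|1-c/k|\le1$ for $k\ge c/2$. Hence this ratio, divided by $N^{\sum_ic_i}$, is bounded uniformly in $N$ and $j_1,\ldots,j_m$, and it converges for fixed $j_1,\ldots,j_m$. By dominated convergence, \eqref{eq:real} tends to the sum of its termwise limits.

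We claim that this sum is the right side of \eqref{eq:laplace} with $\gamma_i$ in place of $t_i$. The integral is continuous in $(c_1,\ldots,c_m)$, and so is the sum, being a finite limit of convex functions. We may thus assume that $1,c_1,\ldots,c_m$ are linearly independent over $\mathbb Q$, so that each $\ell^i$ has distinct coordinates. Then $N^{-c_i}\Delta(\ell^i)/\Delta(\ell^{i-1})$ is $c_i^{-1}$ times the residue at $z_i$ of the left side of
\[ N^{-c_i}\prod_{j=1}^N\frac{z-\ell_j^{i-1}+c_i}{z-\ell_j^{i-1}}\ \longrightarrow\ \frac{\Gamma(z)}{\Gamma(z+c_i)}\prod_{h<i}\frac{(z-z_h)(z-z_h+c_i-c_h)}{(z-z_h-c_h)(z-z_h+c_i)}. \]
The poles of the limit are simple and lie among the $\ell^{i-1}_j$, $j\ge1$. On the other hand, Cauchy's determinant formula gives
\[ \det\Bigl[\frac1{u_i-u_j-c_j}\Bigr]=\prod_i\frac{-1}{c_i}\prod_{h<i}\frac{(u_i-u_h)(u_i-u_h+c_i-c_h)}{(u_i-u_h-c_h)(u_i-u_h+c_i)}. \]
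Under $z_i=-u_i-c_i$ the two sets of cross factors agree, as do the exponentials, and each residue changes sign. Now integrate $u_1,\ldots,u_m$ in turn in \eqref{eq:laplace}. By the nesting conditions, $\fU_i$ encloses all the points $-\ell_j^{i-1}-c_i$ and no pole that depends on a later variable. Exponential decay allows the contours to be closed at $+\infty$. The iterated residues are exactly the termwise limits of \eqref{eq:real}, which proves the claim.

\medskip\noindent\textbf{Step 3. Convergence of the particles.}
Set $\xi_j^{(t)}=-\infty$ for $j>N$. Since $\E S_1(t)=1$, the particles at finitely many times are tight in a product of copies of $[-\infty,\infty)$. All moments of every $S_c(t)$ are bounded in $N$ by Step 2, and
\[ \sum_{j>L}e^{c\,\xi_j^{(t)}}\le e^{c\,\xi_L^{(t)}/2}S_{c/2}(t)\le S_{c/2}(t)^2/L. \]
So every limit point has the Laplace transforms found in Step 2.

These transforms determine the mixed moment measures of the particles, and hence the joint moments of the counts $\nu_t(x)=\#\{j:\xi_j^{(t)}>x\}$. Let $T=\lfloor Nt\rfloor$. Since $F_T$ is positive and increasing on $[1-N,0]$, formula \eqref{eq:eigen} gives
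\[ \E\,e_k(\by^{(T)})=\binom Nk\prod_{j=0}^{k-1}F_T(-j)\le\frac{(NF_T(0))^k}{k!}. \]
Therefore $\E\,2^{\nu_t(x)}\le\E\prod_j(1+e^{\xi_j^{(t)}-x})\le\exp(e^{-x})$, and this bound passes to limit points by Fatou's lemma. The joint law of the limiting counts is thus determined by its moments, and it determines the law of the ordered particles. This proves both convergence and uniqueness.

It remains to see that no limiting particle equals $-\infty$. Fix $t$ and $c\in(0,1)$, write $\gamma=\gamma(t)$, and let $S_c$ denote the limit of $S_c(t)$. The series of Step 2 with $m=1$ gives
\[ \E S_c=\sum_{j\ge0}\frac{e^{\gamma c(\frac{c-1}2-j)}}{\Gamma(1+c)}\prod_{k=1}^j\Bigl(1-\frac ck\Bigr)=\frac{e^{\gamma c(c-1)/2}(1-e^{-\gamma c})^{c-1}}{\Gamma(1+c)}\sim\frac1{\gamma c}\qquad(c\to0). \]
In the series for $\E S_c^2$, the terms with $j_1=j_2$ sum to $\E S_{2c}$. Every other term is a product of two terms above, multiplied by $(1-c^2/(j_1-j_2)^2)^{-1}$. Hence $\E S_c^2\le\E S_{2c}+(\E S_c)^2/(1-c^2)$, and $cS_c\to1/\gamma$ in $L^2$ as $c\to0$. On the event that only finitely many particles are finite we would have $cS_c\to0$, so this event has probability zero.

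Taking $\alpha_\tau=1$ and $M_\tau=M\ge N^2$ gives $\gamma(t)=t$. This constructs $\fx$, and (1) follows.

\medskip\noindent\textbf{Step 4. Ginibre factors.}
Fix $N$ and let $\bx\sim\P^{1,M}$. As $M\to\infty$, the law of $(N+M)\bx$ converges in total variation to the law with density proportional to $\Delta(\bx)^2e^{-\sum x_i}$. This is the law of the squared singular values of a Ginibre matrix. For $\beta=2$, the operation $\boxtimes_\beta$ describes products of independent unitarily invariant matrices \cite{GM}. We can therefore choose $M=M(N)\ge N^2$ so that $((N+M)^T\by^{(T)})_{T\le N^2}$ is within $1/N$ of the Ginibre product process in total variation. Since $NF_T(0)=N^{T+1}/(N+M)^T$, statement (2) follows from (1). \qed

\begin{thebibliography}{CMSS}

\bibitem[A1]{A1} A. Ahn, \emph{Fluctuations of $\beta$-Jacobi product processes}, arXiv:1910.00743 (2019). Theorem numbers refer to this preprint.

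\bibitem[A2]{A2} A. Ahn, \emph{Global universality of Macdonald plane partitions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).

\bibitem[A3]{A3} A. Ahn, \emph{Extremal singular values of random matrix products and Brownian motion on $GL(N,\mathbb C)$}, Probab. Theory Related Fields 187 (2023).

\bibitem[AS]{AS} A. Ahn and E. Strahov, \emph{Product matrix processes with symplectic and orthogonal invariance via symmetric functions}, arXiv:2007.11979.

\bibitem[ABK]{ABK} G. Akemann, Z. Burda and M. Kieburg, \emph{From integrable to chaotic systems: universal local statistics of Lyapunov exponents}, Europhys. Lett. 126 (2019).

\bibitem[An]{An} G. W. Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. 3 (1991).

\bibitem[Ba]{Ba} G. Baxter, \emph{An analytic problem whose solution follows from a simple algebraic identity}, Pacific J. Math. 10 (1960).

\bibitem[BC]{BC} A. Borodin and I. Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields 158 (2014).

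\bibitem[BG]{BG} A. Borodin and V. Gorin, \emph{General $\beta$-Jacobi corners process and the Gaussian free field}, Comm. Pure Appl. Math. 68 (2015).

\bibitem[Ch]{Ch} O. Chalykh, \emph{Quantum Lax pairs via Dunkl and Cherednik operators}, arXiv:1804.01766.

\bibitem[CMSS]{CMSS} B. Collins, J. Mingo, P. \'Sniady and R. Speicher, \emph{Second order freeness and fluctuations of random matrices III}, Doc. Math. 12 (2007).

\bibitem[DP]{DP} I. Dumitriu and E. Paquette, \emph{Global fluctuations for linear statistics of $\beta$-Jacobi ensembles}, Random Matrices Theory Appl. 1 (2012).

\bibitem[Fo]{Fo} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem[FR]{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields 131 (2005).

\bibitem[GH]{GH} V. Gorin and J. Huang, \emph{Dynamical loop equation}, arXiv:2205.15785.

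\bibitem[GM]{GM} V. Gorin and A. W. Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020).

\bibitem[GS]{GS} V. Gorin and Y. Sun, \emph{Gaussian fluctuations for products of random matrices}, arXiv:1812.06532.

\bibitem[GZ]{GZ} V. Gorin and L. Zhang, \emph{Interlacing adjacent levels of $\beta$-Jacobi corners processes}, Probab. Theory Related Fields 172 (2018).

\bibitem[Ke]{Ke} S. V. Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. 34 (2000).

\bibitem[KMS]{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, \emph{$Q$-operator and factorised separation chain for Jack polynomials}, Indag. Math. 14 (2003).

\bibitem[La]{La} T. Lam, \emph{Ribbon tableaux and the Heisenberg algebra}, arXiv:math/0310250.

\bibitem[LWW]{LWW} D.-Z. Liu, D. Wang and Y. Wang, \emph{Lyapunov exponent, universality and phase transition for products of random matrices}, arXiv:1810.00433.

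\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NS]{NS} M. Nazarov and E. Sklyanin, \emph{Cherednik operators and Ruijsenaars--Schneider model at infinity}, Int. Math. Res. Not. (2019).

\bibitem[Ne]{Ne} A. Negu\c{t}, \emph{The $m/n$ Pieri rule}, arXiv:1407.5303.

\bibitem[OO]{OO} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997).

\bibitem[Wa]{Wa} S. O. Warnaar, \emph{On the generalised Selberg integral of Richards and Zheng}, arXiv:0708.3107.

\end{thebibliography}

\end{document}
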